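\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}

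\title[Monochromatic cycles and the independence number]{Partitioning all but boundedly many vertices\\ of a $2$-edge-coloured graph\\ into $2\alpha$ monochromatic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balogh, Barát, Gerbner, Gyárfás, and Sárközy proved in 2014 that all but $o(n)$ vertices of a $2$-edge-coloured graph with $n$ vertices and fixed independence number $\alpha$ can be partitioned into $2\alpha$ monochromatic cycles. They conjectured that the number of uncovered vertices can be bounded in terms of $\alpha$ alone. We prove this, using $\alpha$ red and $\alpha$ blue cycles.

More generally, $k$ red and $k$ blue disjoint cycles cover all but $c(H)$ vertices whenever the complement of the host graph avoids a fixed graph $H$ of chromatic number $k+1$. This settles the two-colour case of a second conjecture of the same authors, who had proved it for bipartite $H$ and with paths in place of cycles. The number of cycles is best possible in each colour.
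\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}
However the edges of a complete graph are coloured red and blue, its vertices can be split into a red path and a blue path. This remark of Gerencsér and Gyárfás~\cite{GG67} led Lehel to ask for a red and a blue cycle instead.\footnote{As is customary, the empty set, single vertices, and single edges count as cycles.} His conjecture was proved for large graphs by \L{}uczak, Rödl, and Szemerédi~\cite{LRS98} and by Allen~\cite{All08}, and for all graphs by Bessy and Thomassé~\cite{BT10}.

One line of research admits $r$ colours. Erdős, Gyárfás, and Pyber~\cite{EGP91} showed that the number of cycles needed is bounded in terms of $r$, and Gyárfás, Ruszinkó, Sárközy, and Szemerédi~\cite{GRSS06} obtained the bound $O(r\log r)$ for large graphs. The conjectured value $r$ is wrong for $r\geq3$, although the counterexamples of Pokrovskiy~\cite{Pok14} miss it by just one vertex. Much stronger counterexamples have appeared recently. Li and Wang~\cite{LW26} found colourings that require $(1-o(1))r\log\log r$ monochromatic paths, and Liu and Wu~\cite{LiuWu26} showed that $r$ paths already fail to suffice for $r=4$.

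A second line admits host graphs that are not complete. For two colours, there are results under conditions on the minimum degree~\cite{ABL24,BBG14,DN17,Let19}, on degree sums~\cite{Arr22,BS16}, and on the degree sequence~\cite{Arr22}. For minimum degree conditions with more colours, see~\cite{DP26,KLLP21}. We are concerned with the independence number $\alpha(G)$. Here the starting point is a theorem of Pósa~\cite{Pos63}, by which every graph $G$ can be partitioned into at most $\alpha(G)$ cycles. Sárközy~\cite{Sar11} proved that an $r$-edge-coloured graph with independence number $\alpha$ can be partitioned into $O((r\alpha)^2\log(r\alpha))$ monochromatic cycles, and conjectured that $r\alpha$ cycles are enough.

In response to Pokrovskiy's examples, Balogh, Barát, Gerbner, Gyárfás, and Sárközy~\cite{BBG14} proposed that this should be true up to a constant number of vertices. They also proposed a version in which the complement of $G$ avoids an arbitrary graph rather than a clique.

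\begin{conjecture}[\cite{BBG14}]\label{conj:alpha}
For all $r$ and $\alpha$, there is $c$ such that every $r$-edge-coloured graph with independence number $\alpha$ contains $r\alpha$ vertex-disjoint monochromatic cycles that cover all but at most $c$ vertices.
\end{conjecture}

\begin{conjecture}[\cite{BBG14}]\label{conj:H}
For every $r$ and every graph $H$ of chromatic number $k+1$, there is $c$ such that every $r$-edge-coloured graph whose complement has no copy of $H$ contains $rk$ vertex-disjoint monochromatic paths that cover all but at most $c$ vertices.
\end{conjecture}

Both conjectures were left open for two colours, which in view of~\cite{LW26,LiuWu26} is also their most plausible case. For $r=2$, the authors of~\cite{BBG14} proved Conjecture~\ref{conj:alpha} with $o(n)$ in place of $c$, where $n$ is the order of the graph, and they proved Conjecture~\ref{conj:H} for $k=1$. To the best of our knowledge, neither result has been improved to cover further values of $\alpha$ or $k$ with a constant error term.

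\subsection{Main results}
We prove both conjectures for two colours. In addition, the cycles can be divided equally between the colours, as in Lehel's conjecture.

\begin{theorem}\label{thm:alpha}
For every $\alpha\geq1$, there is $c(\alpha)$ such that the following holds. Every $2$-edge-coloured graph with independence number at most $\alpha$ contains $\alpha$ red and $\alpha$ blue cycles that are pairwise vertex-disjoint and cover all but at most $c(\alpha)$ vertices.
\end{theorem}

This is the case $H=K_{\alpha+1}$ of our second result, which strengthens the two-colour case of Conjecture~\ref{conj:H} from paths to cycles.

\begin{theorem}\label{thm:H}
For every graph $H$ of chromatic number $k+1\geq2$, there is $c(H)$ such that the following holds. Every $2$-edge-coloured graph whose complement has no copy of $H$ contains $k$ red and $k$ blue cycles that are pairwise vertex-disjoint and cover all but at most $c(H)$ vertices.
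\end{theorem}

In both theorems, the number of cycles of one colour cannot be lowered, even if any fixed number of cycles of the other colour is allowed (Proposition~\ref{prop:sharp}).

\subsection{Open problems}
Our argument always sacrifices some vertices. It therefore does not decide Sárközy's original conjecture for two colours.

\begin{problem}[\cite{Sar11}]
Can every $2$-edge-coloured graph $G$ be partitioned into $2\alpha(G)$ monochromatic cycles?
\end{problem}

The constant produced by our proof is exponential in $|H|$ for fixed $k$, whereas the lower bound in Section~\ref{sec:constructions} is only linear. It would be interesting to know whether $c(H)=O_k(|H|)$ is possible. We also leave open whether Conjectures~\ref{conj:alpha} and~\ref{conj:H} hold for three colours.

\subsection{Methodology}
Our plan resembles that of Arras~\cite{Arr22}, which builds on the work of Allen, Böttcher, Lang, Skokan, and Stein~\cite{ABL24} and on \L{}uczak's method of connected matchings~\cite{Luc99}. A structural lemma selects a few monochromatic components by analysing \emph{contracting} sets, that is, stable sets which are larger than their neighbourhood. An embedding lemma then turns each selected component of a reduced graph into one cycle. The idea of first covering the graph by components and then treating what is left in the opposite colour comes from~\cite{BBG14}, where the theorems of Kőnig and Pósa are used for these two steps.

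These papers rely on the regularity lemma, whose error term is too large for us. Moreover, our host graph may have parts of very different orders of magnitude. We therefore replace the clusters of a regular partition by \emph{linked} sets. These are sets of any size whose vertices can be joined robustly, in one colour, through a set of bounded size.

We cover almost all of $G$ by as few linked sets as possible, say by $a$ red and $b$ blue \emph{blocks}. A bounded number of red paths inside a red block can be joined into one cycle, but such paths need not cover the block. Using depth-first search, we show that $p$ additional blue cycles make up for this in all red blocks at once. Here $p$ is the number of parts in a certain family of large, mutually non-adjacent sets. The structural lemma says that $p+b\leq k$. Indeed, either the family extends by one set from each blue block, or there is a contracting set of blue blocks, which can be traded for a smaller number of red ones. The same argument with the colours exchanged bounds the number of red cycles.

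\subsection{Organisation of the paper}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:constructions} shows that our results are sharp. Section~\ref{sec:tools} develops the tools for finding paths and joining them. In Section~\ref{sec:main}, we state the structural lemma and deduce the main results from it. The lemma itself is proved in Section~\ref{sec:structural}. Beyond the classical theorems of Hall and Ramsey and the existence of Euler tours, the proof is self-contained.

\section{Notation}\label{sec:notation}
We write $[k]=\{1,\dots,k\}$. All graphs are finite, and the colours of a $2$-edge-coloured graph are red and blue. Every definition and statement that mentions colours is also used with the two colours exchanged. Paths may be empty, and a path or cycle without edges may be given either colour. We often identify a path with its vertex set, and we allow the classes of a partition to be empty. A vertex set is \emph{red-connected} if the red edges inside it form a connected graph on it.

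A \emph{$(j,s)$-hole} is a family of $j$ pairwise disjoint sets of $s$ vertices each, called its \emph{parts}, such that no edge joins two different parts. Edges inside a part are allowed, and the empty family is a $(0,s)$-hole. In a \emph{red $(j,s)$-hole}, we only require that no red edge joins two different parts. Given pairwise disjoint sets $(Q_i)_{i\in I}$, a hole \emph{across} $(Q_i)_{i\in I}$ is one with $|I|$ parts, one inside each $Q_i$.

A graph is \emph{$(k,t)$-dense} if it has no $(k+1,t)$-hole. This property passes to induced subgraphs, and a $(0,t)$-dense graph has fewer than $t$ vertices. If $H$ has $t$ vertices and chromatic number $k+1$, then every graph whose complement has no copy of $H$ is $(k,t)$-dense.

Following~\cite{Arr22}, we call a stable set $J$ \emph{contracting} if $|N(J)|<|J|$. In this language, Hall's theorem says that one side of a bipartite graph can be covered by a matching unless it contains a contracting set.

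\section{Constructions}\label{sec:constructions}
As one would expect, disjoint unions of cliques show that the number of cycles is optimal.

\begin{construction}
Let $G_{k,n}$ be the disjoint union of $k$ complete graphs, the $i$-th of which has vertex set $A_i\cup B_i$ with $|A_i|=2n$ and $|B_i|=n$. The edges inside the sets $A_i$ are red, and all other edges are blue.
\end{construction}

\begin{proposition}\label{prop:sharp}
The graph $G_{k,n}$ has independence number $k$, and its complement contains no graph of chromatic number $k+1$. Every family of $j$ disjoint monochromatic cycles in $G_{k,n}$ with fewer than $k$ red or fewer than $k$ blue members misses at least $n-j$ vertices.
\end{proposition}

\begin{proof}
The complement is complete $k$-partite, which gives the first sentence. Suppose that there are fewer than $k$ red cycles. Then some clique $A_i\cup B_i$ contains none of them. A blue cycle in this clique is a single vertex or has at least as many vertices in $B_i$ as in $A_i$. So at most $n+j$ vertices of $A_i$ are covered. If there are fewer than $k$ blue cycles, then some $B_i$ meets only red cycles, and each of these is a single vertex.
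\end{proof}

After adding $t-1$ isolated vertices, $G_{k,n}$ is still $(k,t)$-dense, because every part of a hole must then contain a vertex from one of the $k$ cliques. Hence $c(H)\geq t-1-2k$ if $H$ is the complete $(k+1)$-partite graph with classes of size $t$.

\section{Tools for embedding cycles}\label{sec:tools}

\subsection{Depth-first search}
All our long paths come from the following well-known description of depth-first search; see for instance~\cite{BKS12,DP15,Pok14}.

\begin{lemma}\label{lem:dfs}
For every graph on a vertex set $U$, there is a sequence of partitions $U=A\cup P\cup B$ that begins with $B=U$, ends with $A=U$, and has both of the following properties:
\begin{enumerate}
\item Each step moves one vertex from $B$ to $P$ or from $P$ to $A$.
\item At all times, $P$ is a path and no edge joins $A$ to $B$.
\end{enumerate}
In particular, $|A|=|B|$ holds at some point.
\end{lemma}

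\begin{proof}
If $P$ is empty, move any vertex of $B$ to $P$. Otherwise, append to $P$ a neighbour in $B$ of its last vertex, or move this last vertex to $A$ if it has no such neighbour. Every step decreases $|B|-|A|$ by one.
\end{proof}

Our first application covers a dense graph by a number of paths that is far from optimal, but independent of $t$. The use of two successive searches goes back to Pokrovskiy~\cite{Pok14}; see also~\cite{Let16}.

\begin{lemma}\label{lem:few}
Every $(k,t)$-dense $2$-edge-coloured graph contains fewer than $4^k$ disjoint monochromatic paths that cover all but at most $4^kt$ vertices.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Applying Lemma~\ref{lem:dfs} to the red edges, we obtain a partition $A\cup P\cup B$ with $|A|=|B|$ such that all edges between $A$ and $B$ are blue. Apply the lemma again to the bipartite graph formed by these edges. This gives a partition $A'\cup P'\cup B'$ of $A\cup B$ with $|A'|=|B'|$. The blue path $P'$ has an even number of vertices, so half of them lie in $A$. Therefore
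\begin{align*}
|A\cap A'|+|A\cap B'|&=|B\cap A'|+|B\cap B'|,\\
|A\cap A'|+|B\cap A'|&=|A\cap B'|+|B\cap B'|.
\end{align*}
It follows that $|A\cap A'|=|B\cap B'|$ and $|A\cap B'|=|B\cap A'|$. No edge of either colour joins the two sets in one of these pairs.

If one of the four sets contained a $(k,t)$-hole, then its partner would have at least $t$ vertices, and these would complete a $(k+1,t)$-hole. So all four sets induce $(k-1,t)$-dense graphs. By induction, we need at most $2+4(4^{k-1}-1)<4^k$ paths in total, and we miss at most $4^kt$ vertices.
\end{proof}

The second application shows that, given several sets, red paths can exhaust all of them apart from a subfamily that supports a red hole.

\begin{lemma}\label{lem:exhaust}
Let $Y_1,\dots,Y_r$ be pairwise disjoint vertex sets in a $2$-edge-coloured graph, and let $s\geq1$. Then there is $I\subseteq[r]$ for which both of the following hold:
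\begin{enumerate}
\item There is a red $(|I|,s)$-hole across $(Y_i)_{i\in I}$.
\item There are at most $r$ disjoint red paths in $Y_1\cup\dots\cup Y_r$ that cover all but at most $r^2s$ vertices of $\bigcup_{i\notin I}Y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$. If all the sets have fewer than $s$ vertices, which includes the case $r=0$, take $I=\emptyset$. Otherwise, apply Lemma~\ref{lem:dfs} to the graph on $Y_1\cup\dots\cup Y_r$ formed by the red edges that join different sets. Stop as soon as $A$ contains $s$ vertices of one set, say of $Y_r$. No red edge joins $A\cap Y_r$ to any of $Y_1\cap B,\dots,Y_{r-1}\cap B$. Apply the induction hypothesis to these $r-1$ sets. Then add $r$ to the index set, $A\cap Y_r$ to the hole, and $P$ to the paths. At most $(r-1)s+(r-1)^2s\leq r^2s$ vertices of $\bigcup_{i\notin I}Y_i$ remain uncovered.
\end{proof}

\subsection{Linked sets}
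The following sets play the role of clusters.

\begin{definition}
Let $X$ and $W$ be disjoint vertex sets in a $2$-edge-coloured graph. We call $X$ \emph{red $(L,m)$-linked through $W$} if the following holds for all $x,y\in X$ and every set $Z$ of at most $m$ vertices: There is a red-connected set $Q\subseteq W\setminus Z$ with $|Q|\leq L$ that contains a red neighbour of $x$ and a red neighbour of $y$. Such a set $Q$ is a \emph{connector} for $x,y$.
\end{definition}

The property survives if we increase $L$, shrink $X$, or enlarge $W$, as long as $X$ and $W$ remain disjoint. We use this without comment. Linked sets can be created, merged, and extended as follows.

\begin{observation}\label{obs:linked}
All of the following hold:
\begin{enumerate}
\item Let $|S|=3s$ with $s\geq m$, and let $X$ be disjoint from $S$. If every vertex of $X$ has more than $2s$ red neighbours in $S$, then $X$ is red $(1,m)$-linked through $S$.
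\item Let $X_1,X_2$ be disjoint, and let $X_i$ be red $(L_i,m)$-linked through $W$ for $i\in[2]$. If $M$ is a red matching of $m+1$ edges between $X_1$ and $X_2$, then $(X_1\cup X_2)\setminus V(M)$ is red $(L_1+L_2+2,m)$-linked through $W\cup V(M)$.
\item Let $X$ be red $(L,m)$-linked through $W$, let $S\subseteq X$, and let $X'$ be disjoint from $W\cup X$. If every vertex of $X'$ has more than $m$ red neighbours in $S$, then $(X\setminus S)\cup X'$ is red $(L+2,m)$-linked through $W\cup S$.
\end{enumerate}
\end{observation}

\begin{proof}
In (1), any two vertices have more than $s\geq m$ common red neighbours in $S$, so one of these lies outside $Z$.

In (2), it suffices to consider $x\in X_1$ and $y\in X_2$. Choose an edge $uv\in M$ that avoids $Z$, where $u\in X_1$. Take the union of $\{u,v\}$, a connector for $x,u$, and a connector for $v,y$.

In (3), replace each of $x,y$ that lies in $X'$ by a red neighbour in $S\setminus Z$. Take a connector for the resulting pair, and add the at most two replacements to it.
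\end{proof}

Vertices to which (1) does not apply can be used to enlarge holes.

\begin{observation}\label{obs:twins}
Let $S_1,\dots,S_j,U$ be pairwise disjoint vertex sets in a graph, with $|S_i|=3s$ for all $i$ and $|U|\geq 8^{js}q$. Suppose that every vertex of $U$ has at most $2s$ neighbours in each $S_i$. Then there are a set $U'\subseteq U$ of size $q$ and sets $S_i'\subseteq S_i$ of size $s$ such that no edge joins $U'$ to any $S_i'$.
\end{observation}

\begin{proof}
The set $S_1\cup\dots\cup S_j$ has $8^{js}$ subsets, so some $q$ vertices of $U$ have the same neighbourhood in it. This neighbourhood misses at least $s$ vertices of each $S_i$.
\end{proof}

Combining these observations with depth-first search, we find that whatever a few red paths leave uncovered can be linked in blue.

\begin{lemma}\label{lem:prepare}
For all $k,t,m\geq1$, there is $c_1$ such that the following holds. In a $(k,t)$-dense $2$-edge-coloured graph, every vertex set $U$ can be partitioned into at most $k$ red paths, a set $W$ of at most $c_1$ vertices, and at most $k^2$ sets that are blue $(1,m)$-linked through $W$.
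\end{lemma}

\begin{proof}
Put $s_j:=3^{k+1-j}\max\{t,m\}$ for $0\leq j\leq k+1$. We proceed in rounds $j=0,1,\dots$, beginning with $W=\emptyset$ and $U_0=U$. At the start of round $j$, we have a set $U_j$ of unassigned vertices and a $(j,s_j)$-hole $S_1,\dots,S_j$ inside $W$, and no red edge joins $U_j$ to any $S_i$. As the graph is $(k,t)$-dense, round $k+1$ is never reached.

In round $j$, we first remove from $U_j$ all vertices that have more than $2s_{j+1}$ neighbours in some $S_i$. The edges to these neighbours are blue. So by Observation~\ref{obs:linked}(1), the removed vertices split into $j$ sets that are blue $(1,m)$-linked through $W$. Let $U_j'$ be the rest of $U_j$, and put $n_j:=8^{js_{j+1}}s_{j+1}$. If $|U_j'|<n_j$, we add $U_j'$ to $W$ and stop.

Otherwise, apply Lemma~\ref{lem:dfs} to the red edges inside $U_j'$ and stop the search when $|A|=n_j$. We keep $P$ as one of our red paths, add $A$ to $W$, and set $U_{j+1}:=B$. By Observation~\ref{obs:twins}, suitable subsets of $S_1,\dots,S_j$, and $A$ form a $(j+1,s_{j+1})$-hole. No red edge joins its parts to $U_{j+1}$, so the next round can begin.

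The process stops in round $k$ at the latest, and no path is created in the last round. We thus obtain at most $k$ paths and at most $1+\dots+k\leq k^2$ linked sets. Finally, $|W|\leq n_0+\dots+n_k=:c_1$.
\end{proof}

\subsection{From components to cycles}
Let $\cX$ be a family of pairwise disjoint vertex sets and $h\geq1$. The \emph{red $h$-reduced graph} of $\cX$ has vertex set $\cX$, and two sets are adjacent in it if there is a red matching of $4h$ edges between them. As in the method of connected matchings, every component of a reduced graph yields one cycle.

\begin{lemma}[From components to cycles]\label{lem:cycles}
Let $m\geq L(N+6h)$, and let $W$ be a vertex set in a $2$-edge-coloured graph. For each colour $\chi$, let $\cX_\chi$ be a family of pairwise disjoint sets that are $(L,m)$-linked through $W$ in colour $\chi$, and let $R_\chi$ be its $h$-reduced graph in colour $\chi$. Suppose that $|\cX_\red|+|\cX_\blue|\leq h$.

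Let $\cC$ be a collection of components of $R_\red$ and $R_\blue$, and let $\cP$ be a family of at most $N$ disjoint monochromatic paths. Suppose that every path in $\cP$ is contained in a set that belongs to a component in $\cC$ of the same colour as the path. Then there are pairwise disjoint cycles, one for each component in $\cC$ and of the same colour, that cover all vertices of the paths in $\cP$.
\end{lemma}

\begin{proof}
Fix a spanning tree of each component in $\cC$. These trees have fewer than $h$ edges in total. For every tree edge $XX'$, choose two edges between $X$ and $X'$ in the colour of the tree, and call them \emph{ties}. We can choose all ties pairwise disjoint, since fewer than $4h$ vertices have been used at any stage. Deleting the ends of the ties from the paths in $\cP$ leaves at most $N+4h$ non-empty subpaths. We refer to these subpaths and to the ties as \emph{segments}. There are at most $N+6h$ segments, and they are disjoint from each other and from $W$.

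Consider a component $C\in\cC$. We form a multigraph on $V(C)$, in which each tie of $C$ is an edge and each subpath is a loop at the set that contains it. Only subpaths of the colour of $C$ are used here. The multigraph is connected and all its degrees are even, so it has an Euler tour. This tour orders and orients the segments of $C$ cyclically, in such a way that the last vertex of each segment and the first vertex of the next lie in a common set of $C$.

If $C$ has no segment, or its only segment is a single vertex, we already have a cycle. For the other components, we choose connectors for all these pairs of vertices one after another. Each time, we let $Z$ be the union of the connectors chosen so far in both colours, so that $|Z|\leq L(N+6h)\leq m$. The connectors are then pairwise disjoint. Suitable paths inside them join the segments of each component into one monochromatic cycle.
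\end{proof}

\section{Proof of the main results}\label{sec:main}
We first name the kind of cover that the structural lemma provides.

\begin{definition}
An \emph{$(L,m)$-frame} of a $2$-edge-coloured graph $G$ is a partition of $V(G)$ into a set $W$, called the \emph{core}, and further sets, called \emph{blocks}. Each block is assigned a colour and is $(L,m)$-linked through $W$ in that colour. We write $V_\red$ and $V_\blue$ for the unions of the red and of the blue blocks.
\end{definition}

The next lemma is proved in Section~\ref{sec:structural}. It is important that $L$ depends on $k$ alone, since $m$ will be chosen in terms of $L$.

\begin{lemma}[Structural lemma]\label{lem:structural}
For every $k\geq1$, there is $L$ such that for all $t,m,z\geq1$, there are $\sigma$ and $c_2$ with the following property. Every $(k,t)$-dense $2$-edge-coloured graph has an $(L,m)$-frame whose core has at most $c_2$ vertices and which satisfies both of the following, also with the colours exchanged:
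\begin{enumerate}
\item No red edge joins two different red blocks.
\item Let $b$ be the number of blue blocks, and let $p\geq0$. Suppose that $V_\red$ contains a $(p,\sigma)$-hole such that at most $z$ vertices of $V_\blue$ have a blue neighbour in one of its parts. Then $p+b\leq k$.
\end{enumerate}
\end{lemma}

Taking $p=0$ shows that this frame has at most $k$ blocks of each colour.

\begin{proof}[Proof of Theorems~\ref{thm:alpha} and~\ref{thm:H}]
It suffices to prove Theorem~\ref{thm:H}. Put $t:=|H|$, so that the host graph $G$ is $(k,t)$-dense. Take $L$ from Lemma~\ref{lem:structural}, and set
\[
h:=2k+2k^2,\qquad N:=2k+2k^2+2k^24^k,\qquad m:=L(N+6h).
\]
Take $c_1$ from Lemma~\ref{lem:prepare}, put $z:=c_1+8h^3$, and take $\sigma$ and $c_2$ from Lemma~\ref{lem:structural}. All these constants depend only on $k$ and $t$. Fix a frame as in Lemma~\ref{lem:structural}, with core $W_0$, with $a\leq k$ red blocks, and with $b\leq k$ blue blocks.

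\medskip\noindent\emph{The reduced graphs.}
By Lemma~\ref{lem:prepare}, we can partition $V_\red$ into at most $k$ red paths, a set $W_1$ of at most $c_1$ vertices, and at most $k^2$ sets that are blue $(1,m)$-linked through $W_1$. We call the latter the \emph{auxiliary blue sets}. In the same way, we partition $V_\blue$ into at most $k$ blue paths, a set $W_2$ of at most $c_1$ vertices, and at most $k^2$ \emph{auxiliary red sets}. Let $W:=W_0\cup W_1\cup W_2$.

For each colour $\chi$, let $\cX_\chi$ consist of the auxiliary sets of colour $\chi$ and the sets $X\setminus W$, where $X$ runs through the blocks of colour $\chi$. Empty sets are omitted. The members of $\cX_\chi$ are pairwise disjoint and $(L,m)$-linked through $W$ in colour $\chi$, and $|\cX_\red|+|\cX_\blue|\leq h$. Let $R_\chi$ be the $h$-reduced graph of $\cX_\chi$ in colour $\chi$. We call a component of $R_\chi$ \emph{principal} if it contains a set that comes from a block.

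For each colour $\chi$ and each pair of non-adjacent vertices $X,X'$ of $R_\chi$, choose a maximal matching of colour $\chi$ between $X$ and $X'$. Each of these matchings has fewer than $4h$ edges, so the set $Z$ of all their vertices satisfies $|Z|\leq8h^3$. By maximality, every edge of colour $\chi$ between sets in different components of $R_\chi$ has an end in $Z$.

\medskip\noindent\emph{Selecting components.}
Let $C_1,\dots,C_r$ be the components of $R_\blue$ that are not principal, so $r\leq k^2$. Let $Y_i\subseteq V_\red$ be obtained by deleting $Z$ from the union of the sets in $C_i$. Apply Lemma~\ref{lem:exhaust} to $Y_1,\dots,Y_r$ with $s=\sigma$. This yields $I\subseteq[r]$, a red $(|I|,\sigma)$-hole across $(Y_i)_{i\in I}$, and at most $k^2$ further red paths. These paths cover all but at most $k^4\sigma$ vertices of $\bigcup_{i\notin I}Y_i$.

No blue edge joins two different sets $Y_i$, so the red hole is in fact a hole. Moreover, a vertex of $V_\blue$ with a blue neighbour in some $Y_i$ must lie in $W_2\cup Z$, which has at most $z$ vertices. Hence Lemma~\ref{lem:structural}(2) gives $|I|+b\leq k$. We \emph{select} the principal components of $R_\blue$, of which there are at most $b$, and the components $C_i$ with $i\in I$. Altogether, at most $k$ blue components are selected.

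\medskip\noindent\emph{Covering by paths.}
For every auxiliary blue set in a selected component, we apply Lemma~\ref{lem:few} to those of its vertices that do not yet lie on a path. We now have at most $k+k^2+k^24^k=N/2$ disjoint monochromatic paths in $V_\red\setminus W$. They cover all but at most
\[
|Z|+k^4\sigma+k^24^kt
\]
vertices of this set. Each blue path among them lies in an auxiliary blue set of a selected component. By Lemma~\ref{lem:structural}(1), each red path lies in a single red block, and thus in a set of a principal component of $R_\red$.

We repeat the last two steps with the colours exchanged. This selects at most $k$ components of $R_\red$, including all principal ones, and gives at most $N/2$ paths in $V_\blue\setminus W$. Now every one of our at most $N$ paths lies in a set of a selected component of its own colour. Lemma~\ref{lem:cycles} therefore provides at most $k$ red and at most $k$ blue disjoint cycles that cover all these paths. They miss at most
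\[
c_2+2c_1+8h^3+2k^4\sigma+2k^24^kt
\]
vertices of $G$. Adding empty cycles if necessary completes the proof.
\end{proof}

\section{Proof of the structural lemma}\label{sec:structural}

\subsection{Component structure}
We begin with a frame in which the number of blocks depends only on $k$.

\begin{lemma}\label{lem:initial}
For all $k,t,m\geq1$, there is $c_3$ such that every $(k,t)$-dense $2$-edge-coloured graph has a $(2,m)$-frame with at most $2k$ blocks and a core of at most $c_3$ vertices.
\end{lemma}

\begin{proof}
Put $s_j:=3^{k+1-j}\max\{t,3m\}$ for $0\leq j\leq k+1$. Let $j$ be maximal such that there is a $(j,s_j)$-hole $S_1,\dots,S_j$ in which every part is a monochromatic clique. Then $0\leq j\leq k$. Write $s:=s_{j+1}$, so that $|S_i|=3s$.

The graph has no independent set of size $(k+1)t$. By Ramsey's theorem, there is thus $q=q(k,t,m)$ such that any $q$ vertices contain a monochromatic clique of size $s$. Let $U$ be the set of vertices outside the hole that have at most $2s$ neighbours in each $S_i$. If $|U|\geq8^{js}q$, then Observation~\ref{obs:twins} gives a $(j+1,s)$-hole of monochromatic cliques, contrary to the choice of $j$. So $W:=U\cup S_1\cup\dots\cup S_j$ has size bounded in terms of $k,t,m$, and we take it as the core.

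Assign each remaining vertex to a part $S_i$ in which it has more than $2s$ neighbours. It suffices to split the vertices assigned to one part $S_i$ into two blocks. Say that $S_i$ is a red clique. Then the vertices with more than $m$ red neighbours in $S_i$ form a set that is red $(2,m)$-linked through $S_i$. Each of the others has more than $2s-m$ blue neighbours in $S_i$. So any two of them have more than $s-2m\geq m$ common blue neighbours there, and they form a set that is blue $(1,m)$-linked through $S_i$.
\end{proof}

The next lemma is the step in which contracting sets appear. It shows that if a family of sets supports no red hole, then some subfamily can be replaced by a smaller number of red linked sets.

\begin{lemma}\label{lem:contracting}
For all $k,t,m\geq1$, there is $c_4$ such that the following holds. Let $Q_1,\dots,Q_b$ be pairwise disjoint vertex sets in a $2$-edge-coloured graph, where $b\leq2k$. Then at least one of the following is true:
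\begin{enumerate}
\item There is a red $(b,t)$-hole across $Q_1,\dots,Q_b$.
\item There are a non-empty set $J\subseteq[b]$ and a set $W\subseteq Q_1\cup\dots\cup Q_b$ with $|W|\leq c_4$ such that $\bigl(\bigcup_{i\in J}Q_i\bigr)\setminus W$ can be partitioned into fewer than $|J|$ sets that are red $(12k^2,m)$-linked through $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) fails, and put $s_j:=3^{b-j}\max\{t,m\}$ for $0\leq j\leq b$. Choose $I\subseteq[b]$ of minimum size such that there is no red $(|I|,s_{|I|})$-hole across $(Q_i)_{i\in I}$. The set $[b]$ is a candidate and the empty set is not, so $j:=|I|$ lies in $[b]$. Write $s:=s_j$. By minimality, there is for each $i\in I$ a red $(j-1,3s)$-hole $\cH_i$ across $(Q_\ell)_{\ell\in I\setminus\{i\}}$. We build $W$ in four steps. Each of them adds a number of vertices that is bounded in terms of $k,t,m$.

First, put all parts of all the holes $\cH_i$ into $W$. For each $i\in I$, also add the vertices of $Q_i$ that have at most $2s$ red neighbours in every part of $\cH_i$. There are fewer than $8^{(j-1)s}s$ such vertices. Otherwise Observation~\ref{obs:twins}, applied to the red edges, would give a red $(j,s)$-hole across $(Q_\ell)_{\ell\in I}$. By Observation~\ref{obs:linked}(1), the set $\bigl(\bigcup_{i\in I}Q_i\bigr)\setminus W$ now has a partition $\cX$ into at most $j(j-1)\leq4k^2$ sets that are red $(1,m)$-linked through $W$. From here on, a vertex that is added to $W$ is deleted from its member of $\cX$.

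Second, as long as there is a red matching of $m+1$ edges between two members of $\cX$, add its vertices to $W$ and merge the two members. This happens fewer than $4k^2$ times. By Observation~\ref{obs:linked}(2) and induction, a member that arises from $r$ of the original sets is red $(3r-2,m)$-linked through $W$. So all members of $\cX$ are red $(12k^2,m)$-linked through $W$.

Third, for each pair of members of $\cX$, add to $W$ the vertices of a maximal red matching between them. Each such matching has at most $m$ edges. Afterwards, no red edge joins two different members.

Fourth, add to $W$ every intersection $X\cap Q_i$ with $X\in\cX$ and $i\in I$ that has fewer than $s$ vertices.

Now consider the bipartite graph with sides $I$ and $\cX$ in which $i$ is adjacent to $X$ if $X\cap Q_i\neq\emptyset$. Suppose that it has a matching that covers $I$, and let $X_i$ be the partner of $i$. By the last two steps, choosing $s$ vertices from each $X_i\cap Q_i$ gives a red $(j,s)$-hole across $(Q_i)_{i\in I}$. This contradicts the choice of $I$. By Hall's theorem, there is therefore a contracting set $J\subseteq I$. The sets $X\cap\bigcup_{i\in J}Q_i$ with $X\in N(J)$ form the partition required in (2).
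\end{proof}

\subsection{Proof of the structural lemma}
We now choose a frame with as few blocks as possible, where each block that is saved may be paid for by a larger core and longer connectors.

\begin{proof}[Proof of Lemma~\ref{lem:structural}]
Define $L_0:=12k^2$ and $L_{i+1}:=2L_i+2$, and let $L:=L_{2k}$. Given $t,m,z$, take $c_3$ and $c_4$ from Lemmas~\ref{lem:initial} and~\ref{lem:contracting}, and set
\[
\sigma:=t+4k^2tm,\qquad D:=4k^2m+k\sigma+z+c_4,\qquad c_2:=c_3+(2k+1)D.
\]
For $0\leq i\leq2k$, we say that a frame has \emph{rank} $i$ if it is an $(L_i,m)$-frame with at most $2k-i$ blocks and a core of at most $c_3+iD$ vertices. By Lemma~\ref{lem:initial}, there is a frame of rank $0$. Let $i$ be the largest rank that occurs, and fix a frame $\cF_0$ of rank $i$.

Suppose that two blocks of $\cF_0$ have the same colour and are joined by a matching of $m+1$ edges of this colour. By Observation~\ref{obs:linked}(2), we could merge them at the cost of adding $2m+2\leq D$ vertices to the core. This would give a frame of rank $i+1$. So there is no such pair. For every pair of blocks of the same colour, we move the vertices of a maximal matching of this colour between them to the core. This affects at most $2m\binom{2k}{2}\leq4k^2m$ vertices. The resulting $(L_i,m)$-frame $\cF$ satisfies (1) in both colours, and its core has at most $c_3+iD+4k^2m\leq c_2$ vertices.

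We claim that $\cF$ also satisfies (2). The argument is symmetric in the colours. Let $S_1,\dots,S_p$ be a hole as in (2), and let $S$ be the union of its parts. Since $\sigma\geq t$, we have $p\leq k$. In particular, we may assume that $b\geq1$, which implies $i<2k$. We modify $\cF$ as follows:
\begin{itemize}
\item Move $S$ to the core, together with the at most $z$ vertices of $V_\blue$ that have a blue neighbour in $S$.
\item If one of the remaining vertices of $V_\blue$ has more than $m$ red neighbours in $S\cap X$ for some red block $X$ of $\cF$, move it to one such block.
\end{itemize}
By Observation~\ref{obs:linked}(3), the result is an $(L_i+2,m)$-frame $\cF'$. It has the same number of blocks as $\cF$, and its core has gained at most $k\sigma+z$ vertices. Let $Q_1,\dots,Q_b$ be its blue blocks. No blue edge joins two of them. Each of their vertices has no blue neighbour in $S$ and at most $2km$ red neighbours in $S$.

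Apply Lemma~\ref{lem:contracting} to $Q_1,\dots,Q_b$, and suppose first that its second outcome holds, with sets $J$ and $W$. In $\cF'$, we move $W$ to the core and replace the blue blocks indexed by $J$ with fewer than $|J|$ red blocks. As $\max\{L_i+2,12k^2\}\leq L_{i+1}$, this yields an $(L_{i+1},m)$-frame with at most $2k-i-1$ blocks. Its core has at most
\[
c_3+iD+4k^2m+k\sigma+z+c_4=c_3+(i+1)D
\]
vertices. So it has rank $i+1$, a contradiction.

Hence there is a red $(b,t)$-hole $T_1,\dots,T_b$ across $Q_1,\dots,Q_b$. It is a hole, because no blue edge joins different sets $Q_j$. Its at most $2kt$ vertices have at most $4k^2tm=\sigma-t$ neighbours in $S$ altogether. So each $S_j$ contains a set $S_j'$ of $t$ vertices that have no neighbour in $T_1\cup\dots\cup T_b$. Now $S_1',\dots,S_p',T_1,\dots,T_b$ is a $(p+b,t)$-hole. As the graph is $(k,t)$-dense, we conclude that $p+b\leq k$.
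\end{proof}

\end{document}
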